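\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{threeremarks}{Three remarks}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\title{The Tur\'an inequalities fail for high-dimensional partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The numbers of ordinary partitions and of plane partitions of $n$ are eventually log-concave, and they eventually satisfy the Tur\'an inequalities of each degree. We prove that both statements are false for partitions of every sufficiently high dimension: log-concavity, and with it the Tur\'an inequalities of every degree $r\geq2$, fail for infinitely many $n$. The proof shows that a random high-dimensional partition has a rigid flat face, which advances by jumps.
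\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\N:=\{0,1,2,\dots\}$. A {\it partition in $\N^d$} is a finite lower set $\pi\subset\N^d$ for the coordinatewise order, and we let $p_d(n)$ be the number of those with $|\pi|=n$. (They are often called $(d-1)$-dimensional partitions.) Thus $p_2(n)$ is Euler's function $p(n)$, while $p_3(n)$ counts plane partitions and $p_4(n)$ counts solid partitions.

A sequence $\alpha$ is {\it log-concave at $n$} if $\alpha(n)^2\geq\alpha(n-1)\alpha(n+1)$. It satisfies the {\it degree $r$ Tur\'an inequalities at $n$} if the Jensen polynomial
$$J_\alpha^{r,n-1}(z):=\sum_{i=0}^r\binom ri\alpha(n-1+i)z^i$$
is hyperbolic, that is, has only real roots. Log-concavity is the case $r=2$.

Nicolas \cite{Ni}, and later DeSalvo and Pak \cite{DP}, showed that $p_2(n)$ is log-concave for $n\geq26$. Chen, Jia and Wang \cite{CJW} treated degree 3, and Griffin, Ono, Rolen and Zagier \cite{GORZ} proved that the inequalities of each degree hold for large $n$. Plane partitions behave in the same way. Confirming conjectures of Heim, Neuhauser and Tr\"oger \cite{HNT}, Ono, Pujahari and Rolen \cite{OPR} proved that $p_3(n)$ is log-concave for $n\geq12$ and eventually satisfies the inequalities of each degree. Pandey \cite{Pa} made the latter result effective, and there are now similar theorems for many relatives of $p(n)$ (see \cite{BBR} and its references).

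These results rest on asymptotic expansions which come from product formulas. For $d\geq4$, the product proposed by MacMahon is wrong \cite{ABMM}, and no substitute is known. Even the convergence of $n^{-1+1/d}\log p_d(n)$ was established only recently, by Kalita and Rolen \cite{KR}. As $n^{1-1/d}$ is concave, their theorem suggests that the Tur\'an inequalities should eventually hold in every dimension. We show that they do not.

\begin{theorem}\label{Thm1}
There is an absolute constant $d_0$ such that, for every $d\geq d_0$, the sequence $p_d(n)$ fails to be log-concave at infinitely many $n$. More precisely, there is a $c_d>0$ such that, for all large $M$, at least $c_dM^{1/d}$ integers $n\leq M$ satisfy
$$p_d(n-1)\,p_d(n+1)\geq\left(1+c_dn^{-1-\frac1d}\right)p_d(n)^2.$$
\end{theorem}

By Newton's inequalities, the hyperbolicity of $J_\alpha^{r,n-1}$ for one $r\geq2$ implies log-concavity at $n$. This gives the following consequence.

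\begin{corollary*}
If $d\geq d_0$, then there are infinitely many $n$ for which none of the polynomials $J_{p_d}^{r,n}(z)$, $r\geq2$, is hyperbolic.
\end{corollary*}

Over longer distances the failure is much stronger.

\begin{theorem}\label{Thm2}
If $d\geq d_0$, then there is a $c_d>0$ such that, for all large $M$, at least $c_dM^{1/d}$ integers $n\leq M$ satisfy
$$p_d(n-h)\,p_d(n+h)\geq\exp\left(c_dn^{1-\frac3d}\right)p_d(n)^2$$
for some $1\leq h\leq n^{1-1/d}/c_d$.
\end{theorem}

In place of an asymptotic formula, we use a structure theorem for random partitions. For real $k>0$, we put
$$t=t(k):=\frac{(d-1)\log2}{k},\qquad Z_d(t):=\sum_{\pi}e^{-t|\pi|},\qquad \P_k(\pi):=\frac{e^{-t|\pi|}}{Z_d(t)}.$$
The {\it rank} of $x\in\Z^d$ is $\rk x:=x_1+\dots+x_d$. There are $N_j:=\binom{j+d-1}{d-1}$ points of rank $j$ in $\N^d$, and we let $u_j=u_j(\pi)$ be the proportion of them that lie in $\pi$. With $\eps:=d^{-10}$, we say that $\pi$ is {\it $K$-flat} if
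$$u_{K-1}\geq1-\eps,\qquad \left|u_K-\tfrac12\right|\leq\eps,\qquad u_{K+1}\leq\eps.$$

\begin{theorem}\label{Flat}
If $d\geq d_0$ and $k$ is large, then with $\P_k$-probability at least $1-\exp(-c_dk^{d-2})$ the partition $\pi$ is $K$-flat for some integer $K$ with $|K/k-1|\leq d^{-32}$.
\end{theorem}

\begin{threeremarks}\ \newline
\noindent(1) For $d=2$ and $d=3$, the ratio $p_d(n-1)p_d(n+1)/p_d(n)^2$ is $1-(\kappa_d+o(1))n^{-1-1/d}$ with $\kappa_d>0$. The deviation in Theorem~\ref{Thm1} has this same order, with the opposite sign.

\smallskip\noindent(2) As $k$ grows, the integer $K$ has to jump, and each jump adds a whole layer of cells. We show that the rest of the partition often cannot make up the difference. The law of $|\pi|$ then has a deep gap, which is incompatible with log-concavity. Layer-by-layer transitions were proved for a model of crystal growth by Ioffe and Shlosman \cite{IS}.

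\smallskip\noindent(3) The constant $d_0$ is effective but large, and we have not computed it. In particular, the question remains open for solid partitions. Destainville and Govindarajan \cite{DG} report numerical evidence of an oscillating term in $\log p_4(n)$.
\end{threeremarks}

In Section~\ref{SecFlat} we prove Theorem~\ref{Flat}, in two stages. The first is an accurate bound for $Z_d(t)$. It belongs to the line of work on antichains in grids \cite{Ka,PZ,FRT,JPS}; closest to it is the flux method of \cite{Flux}, which counts partitions in a large cube with exponential precision in the dimension. The second is a Peierls argument. It adapts the containers of Sapozhenko \cite{Sa}, and the shift transformation as used by Galvin and Kahn \cite{GK} and Peled \cite{Pe}, to weights that vary in space. In Section~\ref{SecProofs} we show that the face cannot stall for long, and we deduce Theorems~\ref{Thm1} and~\ref{Thm2}.

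\section{Flatness of random partitions}\label{SecFlat}

Throughout, $d$ is fixed and larger than an absolute constant, and $k$ is large in terms of $d$. The symbol $o(\cdot)$ refers to $k\to\infty$. The constants $C_i$ and those implied by $O(\cdot)$ and $\gg$ are absolute unless a subscript is shown, while $c_d>0$ may change from line to line. We write
$$N=N(k):=\frac{k^{d-1}}{(d-1)!},\qquad V=V(k):=\frac{k^d}{d!}=\frac{kN}{d}.$$
If each $y\in\pi$ of rank $j+1$ sends the mass $y_i/(j+1)$ to $y-e_i$, then a point of $\pi$ of rank $j$ receives at most $(j+d)/(j+1)=N_{j+1}/N_j$. Hence
\begin{equation}\label{LYM}
u_0\geq u_1\geq u_2\geq\cdots.
\end{equation}

We use the four functions theorem \cite{AD}: if nonnegative functions on a finite distributive lattice satisfy $f_1(x)f_2(y)\leq f_3(x\vee y)f_4(x\wedge y)$ for all $x,y$, then $\sum f_1\sum f_2\leq\sum f_3\sum f_4$. It applies to the infinite lattices below by truncation. It implies the FKG inequality: under any weight $\exp(-\sum_{x\in\pi}\tau(x))$ with $\inf\tau>0$, increasing functions of $\pi$ are positively correlated. In particular, their means increase when $\tau$ decreases.

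\begin{lemma}\label{Conc}
Suppose that $R(\pi)$ and $|\pi|-R(\pi)$ are nonnegative and increasing. If $k_1<k<k_2$ and $a>0$, then
$$\P_k(R\geq\E_{k_2}R+a)\leq e^{-a(t(k)-t(k_2))},\qquad \P_k(R\leq\E_{k_1}R-a)\leq e^{-a(t(k_1)-t(k))}.$$
\end{lemma}

\begin{proof}
Let $s:=t(k)-t(k_i)$. The FKG inequality and Jensen's inequality give
$$\E_ke^{sR}=\frac{\E_{k_i}e^{-s(|\pi|-R)}}{\E_{k_i}e^{-s|\pi|}}\leq\frac1{\E_{k_i}e^{-sR}}\leq e^{s\E_{k_i}R}.$$
Now apply Markov's inequality.
\end{proof}

\subsection{Bounds for the generating function}
We first show that a random partition is hardly larger than the simplex $\{\rk x\leq k\}$.

\begin{proposition}\label{Pressure}
For large $k$, we have
$$\log Z_d(t)=\left(1+O(d^{-200})\right)\frac{N\log2}{d}\qquad\text{and}\qquad \E_k|\pi|\leq(1+d^{-90})V.$$
\end{proposition}

\subsubsection{Lemmata for Proposition~\ref{Pressure}}
If $\lambda$ is a lower set in a cube, let $E_i(\lambda)$ be the number of pairs $x,x+e_i$ in the cube with $x\in\lambda$ and $x+e_i\notin\lambda$. Let $E(\lambda):=\sum_iE_i(\lambda)$.

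\begin{lemma}\label{Code}
Let $m\geq13$ be odd, and let $\eta:=12m\,2^{-m/12}$. Summing over the lower sets of $B:=\{1,\dots,\ell\}^m$, where $\ell\geq2$, we have
$$\sum_\lambda2^{-(1+\eta)E(\lambda)/m}\leq\exp\left(O_m(\ell^{m-2}\log\ell)\right).$$
\end{lemma}

\begin{proof}
Let $Q$ be the lower set obtained by adding to $\lambda$ the minimal elements of $B\setminus\lambda$. An antichain has at most $\ell^{m-2}$ points on a face of $B$, and $E_i$ is the difference of the numbers of points on two opposite faces. Hence $E(Q)=E(\lambda)+O_m(\ell^{m-2})$. Call a point {\it deep} if its coordinates lie in $[4,\ell-3]$. There are $\exp(O_m(\ell^{m-2}\log\ell))$ possible restrictions of $(\lambda,Q)$ to the other points. We fix one of them, which fixes $E(Q)$, and show that the corresponding $\lambda$ satisfy $\sum2^{-(1+\eta)E(Q)/m}\leq1$.

Give $z$ the colour $\sum_iiz_i \bmod m$. Each point has one upper neighbour of each colour. Choose colours $a,a'$ and indices $p\neq q$, and put $v:=e_p-e_q+e_{q+1}-e_{p+1}\neq0$, with indices taken modulo $m$. Both $v$ and $\mathbf 1:=(1,\dots,1)$ have colour $0$. Let $s(a)$ be the number of deep $z$ of colour $a$ such that exactly one of $z,z-v$ lies in $Q$. Let $n(a,a')$ be the number of $x\in Q\cap[1,\ell-1]^m$ whose upper neighbours of colours $a$ and $a'$ both lie outside $Q$.

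We reveal $Q$ on the colour $a$ along the lines parallel to $\mathbf 1$, in increasing order of $\langle z,v\rangle$. The lines on which $Q$ is empty or full are known from their endpoints. There are at most $E(Q)$ other lines, because if $x\in Q$ and $x+\mathbf 1\notin Q$, then the path $x,x+e_1,x+e_1+e_2,\dots,x+\mathbf 1$ leaves $Q$ along an edge that determines $x$. On the deep part of a line, both $Q$ and the known set $Q+v$ are initial segments. At most two initial segments differ from a given one in a given number of places. So for $\beta:=m/12$, the sum of $2^{-\beta s(a)}$ over the possible restrictions of $Q$ to the colour $a$ is at most
$$(1+4\cdot2^{-\beta})^{E(Q)}\leq2^{6\cdot2^{-\beta}E(Q)}.$$
We do the same for $a'$, and then reveal $\lambda$ on the deep points in order of rank. On reaching $x$, we know whether $x\in Q$. If not, then $x\notin\lambda$. If an upper neighbour of $x$ of colour $a$ or $a'$ lies in $Q$, then $x\in\lambda$. Thus at most $n(a,a')$ binary choices are made, and so
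\begin{equation}\label{Kraft}
\sum_\lambda2^{-n(a,a')-\beta s(a)-\beta s(a')-\eta E(Q)/m}\leq1.
\end{equation}

We now take $a$, $a'$ and $(p,q)$ to be uniform and independent. For $x\in[1,\ell-1]^m$, let $f(x)$ be the proportion of its upper neighbours that lie in $Q$, and let $\Phi:=\sum_xf(x)(1-f(x))$. The mean of $n(a,a')$ is $\sum_{x\in Q}(1-f(x))^2\leq E(Q)/m-\Phi$. The mean number of $x$ with exactly one of $x+e_p,x+e_q$ in $Q$ is at most $3\Phi$, and the same holds for the pair $(q+1,p+1)$. Hence the mean of $s(a)$ is at most $6\Phi/m$. The terms in $\Phi$ cancel, so the mean exponent in \eqref{Kraft} is at least $-(1+\eta)E(Q)/m$. Jensen's inequality completes the proof.
\end{proof}

Let $Z_d^{[b]}(t)$ be the part of $Z_d(t)$ with $\pi\subset[0,b-1]^d$, and put $L:=d^{500}$.

\begin{lemma}\label{Box}
If $k$ is large and $b\leq Lk$, then $\log Z_d^{[b]}(t)\leq(1+d^{-300})(N\log2)/d$.
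\end{lemma}

\begin{proof}
Let $m$ be an odd integer with $|m-\sqrt d|\leq1$, and let $\eta$ be as in Lemma~\ref{Code}. For $x\in(0,\infty)^d$, define $\rho(x)>0$ and the vector field $\xi(x)$ by
$$\xi_i(x):=\min\left(\frac{x_i}{\rho(x)},\frac1m\right),\qquad\sum_i\xi_i(x)=1.$$
If $H$ is the set of $i$ with $\xi_i=1/m$ and $r:=|H|<m$, then $\rho=(1-r/m)^{-1}\sum_{i\notin H}x_i$. Therefore $\xi$ is locally Lipschitz, and almost everywhere we have $\partial_i\xi_i\geq0$ and
$$\operatorname{div}\xi=\frac{d-r-1}{\rho}\leq\frac{d-1}\rho.$$
Moreover, $\xi$ extends continuously to the points with just one zero coordinate $x_i$, and $\xi_i=0$ there. Let $\hat\pi:=(\pi+[0,1]^d)/k\subset[0,L]^d$. Integrating along lines, we see that the flux of $\xi$ through the upper boundary of $\hat\pi$ is $\int_{\hat\pi}\operatorname{div}\xi$.

Cover $[0,b-1]^d$ by disjoint lattice cubes $B$ of side $\lceil\sigma k\rceil$ with centres $kx_B$, and let
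$$S(\pi):=\sum_B\sum_i\xi_i(x_B)E_i(\pi\cap B).$$
A line parallel to an axis leaves $\hat\pi$ at most once. The discontinuities of the bounded field $\xi$ lie in the set where two coordinates vanish, and this set projects to a null set along each axis. Hence, given $\sigma'>0$, we may fix $\sigma$ so small that, for large $k$ and every $\pi$,
$$S(\pi)\leq k^{d-1}\left(\int_{\hat\pi}\frac{d-1}\rho+\sigma'\right).$$

For a set $J$ of $m$ directions, we apply Lemma~\ref{Code} to each slice of $B$ in these directions. This gives $\sum_{\lambda\subset B}2^{-(1+\eta)\sum_{i\in J}E_i(\lambda)/m}\leq e^{o(N)}$. Each $\xi(x_B)$ is a convex combination of the vectors $1_J/m$, and the number of cubes is bounded. By convexity, we obtain $\sum_\pi2^{-(1+\eta)S(\pi)}\leq e^{o(N)}$. As $\sigma'$ is arbitrary, it follows that
$$\log Z_d^{[b]}(t)\leq(d-1)(\log2)k^{d-1}\int_{[0,L]^d}\left(\frac{1+\eta}\rho-1\right)_+dx+o(N).$$
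We split the integral according to $H$, and use $\int_{\R_+^n}(a/\sum x_i-1)_+dx=a^n/((n-1)n!)$. It is at most
$$\sum_{r<m}\binom drL^r\frac{((1+\eta)(1-r/m))^{d-r}}{(d-r-1)(d-r)!}\leq\frac{(1+\eta)^d}{(d-1)d!}\Big(1+2\sum_{r\geq1}\big(d^2Le^{-d/2m}\big)^r\Big).$$
Both $\eta$ and $e^{-d/2m}$ decay faster than any power of $d$, and the lemma follows.
\end{proof}

\subsubsection{Proof of Proposition~\ref{Pressure}}
Any set of points of rank $\lfloor k\rfloor$, together with all the points of smaller rank, is a partition. Hence
$$\log Z_d(t)\geq N\log2-tV-o(N)=(1-o(1))\frac{N\log2}d.$$
For the upper bound, we use the truncation inequality of Kalita and Rolen \cite[Proposition 5.1]{KR}. In our notation, it gives for $0<\sigma<1/2$ and $b\geq1$ that
$$\log Z_d(t)\leq\log Z_d^{[b]}((1-2\sigma)t)+2(d-1)\zeta(d)\left(\frac{d-1}{\sigma t}\right)^{d-1}e^{-b\sigma t/(d-1)}.$$
Take $\sigma=d^{-250}$ and $b=\lfloor Lk\rfloor$. The last term is at most $d^{O(d)}2^{-d^{250}}N$, and Lemma~\ref{Box}, applied with $k/(1-2\sigma)$, gives the first claim. Finally, $\log Z_d$ is convex, so for $s=d^{-100}$ we have
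$$\E_k|\pi|\leq\frac{\log Z_d((1-s)t)-\log Z_d(t)}{st}=\left(1+O(d^{-99})\right)V.\eqno\qed$$

\subsection{A Peierls estimate}
Fix $j\geq0$. Let $X$ and $Y$ be the sets of points of $\Z^d$ of ranks $j$ and $j+1$, and let $\Gamma$ be the $d$-regular bipartite graph which joins $x\in X$ to each $x+e_i$. We write $\Gamma(A)$ for the neighbourhood of $A$, and $\partial W$ for the set of edges with exactly one end in $W$. A {\it zigzag} is a doubly infinite path that alternates between two directions. Removing a finite set from $\Gamma$ leaves exactly one infinite component.

A {\it droplet} is a finite connected set $W=A\cup G$ with connected complement, where $\emptyset\neq A\subset X$ and $G=\Gamma(A)$. The edges of $\partial W$ join $G$ to $X\setminus A$. Every $x\in X\setminus A$ has a neighbour outside $G$, so $G$ determines $A$.

Let $\theta:=d^{-1/2}$. Edge weights $w(e)\in[d^{-110},\theta]$ are {\it admissible} if they sum to $1$ at each $y\in Y$, if they sum to $1+\kappa(x)\in[1,2]$ at each $x\in X$, and if parallel edges at distance at most $d$ have weights within a factor of $2$. The constant weight $1/d$ is an example. We extend $w$ and $\kappa$ to sets by summation. Every droplet then satisfies
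\begin{equation}\label{Div}
|G|-|A|=w(\partial W)+\kappa(A).
\end{equation}
The {\it type} of $W$ is $(v,a,g,b):=(v,|A|,|G|,\lceil w(\partial W)\rceil)$, where $v$ is the lexicographically first point of $A$.

Given $\pi$, let $U:=\N^d\setminus\pi$, which is an upper set in $\Z^d$. Call $x\in X$ {\it occupied} if $x\in U$, and call $y\in Y$ {\it occupied} if $y\notin U$. No two occupied vertices are adjacent. Let $\Sigma^-$ consist of the occupied vertices of $X$ and their neighbours. Let $\Sigma^+$ be the union of the finite components of the set formed by the occupied vertices of $Y$ and their neighbours. Add to $\Sigma^\pm$ the finite components of its complement. The components of the resulting set are called {\it valleys} for $\Sigma^-$, and {\it hills} for $\Sigma^+$.

A vertex outside $\N^d$ lies on a zigzag outside $\N^d$, all of whose vertices in $Y$ are occupied. Hence valleys and hills lie in $\N^d$. If $W$ is a valley (resp.\ a hill), then the inner end of an edge of $\partial W$ lies in $\Sigma^-$ (resp.\ $\Sigma^+$) and the outer end does not. Therefore the inner end lies in $Y$ (resp.\ $X$), and
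\begin{equation}\label{Clean}
\text{both ends are unoccupied, and the inner end has an occupied neighbour in $W$.}
\end{equation}
Thus valleys are droplets. Hills are mapped to droplets by the reflection $z\mapsto(2j+1)e_1-z$, which exchanges $X$ and $Y$. For a hill we put $A:=W\cap Y$ and $G:=W\cap X$, and we define its type using the constant weight.

\begin{proposition}\label{Peierls}
There is an absolute constant $c_0>0$ such that the following holds with $\gamma:=c_0/\log d$. For any admissible $w$ and any distinct types $(v_i,a_i,g_i,b_i)$, the $\P_k$-probability that there is a valley of each of these types is at most
$$\prod_ie^{tg_i}\,2^{a_i-g_i+(1-\gamma)b_i}.$$
The same holds for hills, without the factors $e^{tg_i}$.
\end{proposition}

\subsubsection{Lemmata for Proposition~\ref{Peierls}}
We fix admissible weights $w$.

\begin{lemma}\label{Geom}
The following are true.

\noindent(1) Every finite set $W$ of vertices satisfies $|W|\leq|\partial W|^2$.

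\noindent(2) If $W$ is a droplet, then any two edges of $\partial W$ are joined by a sequence of edges of $\partial W$ in which consecutive terms lie on a common hexagon.

\noindent(3) If $W$ is a droplet and $e\in\partial W$, then the edges of $\partial W$ within distance $C_0$ of $e$ have total weight $\gg1/\theta$.
\end{lemma}

\begin{proof}
(1) A vertex is determined by its zigzags in the directions $\{1,2\}$ and $\{3,4\}$, and every zigzag that meets $W$ contains an edge of $\partial W$.

(2) We follow Tim\'ar \cite{Ti}. Exchanging the $s$th and $(s+2)$nd steps of a closed walk changes it, modulo 2, by a hexagon or by nothing. Such exchanges bring each step next to its inverse, so hexagons generate the cycle space. Split $\partial W$ into two nonempty parts. As $W$ and its complement are connected, some cycle meets each part exactly once. Hence some hexagon meets the first part an odd number of times, and it must then meet the second.

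(3) Choose a neighbour $x\in A$ of the inner end of $e$, and a neighbour $y\notin G$ of the outer end. No edge at $x$ or $y$ is in $\partial W$, and $y=x+e_p-e_q+e_s$ for some $p,q,s$. Let $r:=111$, and choose $i_1,\dots,i_{2r}$ independently according to the weights at $y$. They are distinct with probability at least $1/2$. Consider the walk from $x$ to $y$ with steps
$$e_{i_1},-e_{i_2},\dots,e_{i_{2r-1}},-e_{i_{2r}},\quad e_p,-e_q,e_s,\quad-e_{i_{2r-1}},e_{i_{2r}},\dots,-e_{i_1},e_{i_2}.$$
It crosses $\partial W$ at some step which is neither the first nor the last. We claim that, for such a step and any edge $e'$, the probability that the indices are distinct and this step uses $e'$ is $O(\theta w(e'))$. For the three middle steps, $e'$ determines all the indices up to order, and $\theta^{2r}\leq\theta w(e')$. For the other steps, $e'$ determines the index of that step and, up to order, at least one more index. This proves the claim, and we sum over the steps and over $e'\in\partial W$.
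\end{proof}

Let $\mathcal W(v,b)$ be the set of droplets with $v\in A$ and $\lceil w(\partial W)\rceil=b$. By Lemma~\ref{Geom}~(3), it is empty unless $b\gg\sqrt d$, which we assume in the next two lemmas.

\begin{lemma}\label{Approx}
There is a family of $\exp(O(\theta b\log d))$ pairs $(\Omega,A_0)$, with $A_0\subset X$ and $|\Omega|\leq d^{C_2}b$, such that every $W\in\mathcal W(v,b)$ has a pair with the following properties. The set $\Omega$ contains the ends of the edges of $\partial W$, and $A\triangle A_0$ is a subset of $\Omega$ of size $O(b)$.
\end{lemma}

\begin{proof}
Take a maximal set $\Lambda$ of ends of edges of $\partial W$ at mutual distances greater than $2C_0+4$. By Lemma~\ref{Geom}, we have $|\Lambda|=O(\theta b)$, and $\Lambda$ is connected if points at distance $O(1)$ are joined. A fixed zigzag through $v$ meets $\partial W$ within $|W|\leq(d^{110}b)^2$ steps. A graph of maximal degree $\Delta$ has at most $(e\Delta)^n$ connected $n$-sets through a given vertex. Hence there are $\exp(O(\theta b\log d))$ choices for $\Lambda$.

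Let $\Omega_0$ be the set of vertices within distance $2C_0+4$ of $\Lambda$. Each component of its complement lies inside or outside $W$, and the boundaries of these components have at most $d|\Omega_0|\leq d^{C_1}b$ edges in all. By Lemma~\ref{Geom}~(1), at most $b/d$ finite components have more than $d^{2C_1+2}$ vertices. We record which of them lie in $W$, and we add the other finite components to $\Omega_0$ to form $\Omega$. Then $|\Omega|\leq d^{C_2}b$, and $W\setminus\Omega$ is known. We take $C_2$ to be an integer.

Put $r:=2C_2+3$ and $\sigma:=d^{-C_2-1}$. From $x\in X$, run $2r$ steps of the random walk with conductances $w$. Let $P(x,x')$ be the probability that it repeats no direction and ends at $x'$. Then $P(x,x')\leq(2r)!\,\theta^{2r}\leq\sigma^2$ and $P(x,X)\geq0.9$. The weighted degree is a stationary measure and is at least 1. Hence at most $20rb$ starting points cross $\partial W$ with probability at least $0.1$. At the others we have $P(x,A)\geq0.8$ if $x\in A$, and $P(x,A)\leq0.1$ if $x\notin A$.

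Let $T$ contain each point of $A\cap\Omega$ independently with probability $\sigma$. Let $A_0$ consist of $A\setminus\Omega$ and of those $x\in X\cap\Omega$ with
$$P(x,A\setminus\Omega)+\sigma^{-1}P(x,T)\geq\tfrac12.$$
The left side has mean $P(x,A)$ and variance at most $\sigma$. By Chebyshev's inequality, each of the other points above is misclassified with probability at most $12\sigma$. As $\sigma|\Omega|\leq b/d$, there is a $T$ with $|T|\leq13b/d$ and $|A\triangle A_0|=O(b)$. There are $\exp(O(\theta b\log d))$ subsets of $\Omega$ of this size.
\end{proof}

We write $e(S,S')$ for the number of edges between $S$ and $S'$.

\begin{lemma}\label{Cont}
If $c_0$ is small enough, then there is a family of triples $(S,F,h)$, with $S\subset X$ and $F\subset Y$ finite and $\sum2^h\leq2^{(1-\gamma)b}$, such that every $W\in\mathcal W(v,b)$ has a triple with the following properties. We have $A\subset S$ and $F\subset G$, every vertex of $G\setminus F$ is an end of an edge of $\partial W$, and
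$$|S\setminus A|+\frac{e(S,Y\setminus F)}d\leq h.$$
\end{lemma}

\begin{proof}
Let $D:=d^{1/4}$, so that $D$ edges have weight at most $1/D$. Starting from Lemma~\ref{Approx}, we make three greedy improvements in the manner of \cite{Sa}.

(i) While some $y\notin G$ has more than $D$ neighbours in $A_0$, delete $\Gamma(y)$ from $A_0$. Only points of $A_0\setminus A$ are deleted, so this takes $O(b/D)$ steps. Let $F$ be the set of $y$ with more than $D$ neighbours in $A_0$. Then $F\subset G$. At least half of the weight at a vertex of $G\setminus F$ lies on $\partial W$ or leads to $A\setminus A_0$, so $|G\setminus F|=O(b)$.

(ii) While some $x\in A$ has more than $D$ neighbours outside $F$, add $\Gamma(x)$ to $F$. This takes $O(b/D)$ steps. Let $S$ be the set of $x$ with at most $D$ neighbours outside $F$. Then $A\subset S$. Each vertex of $S\setminus A$ carries weight at least $1/2$ on $\partial W$, so $|S\setminus A|\leq2b$.

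(iii) While some $y\notin G$ has more than $D$ neighbours in $S$, delete $\Gamma(y)$ from $S$. This takes $O(b/D)$ steps. Then add to $F$ every $y$ with more than $D$ neighbours in $S$.

All the chosen vertices are within distance 2 of $\Omega$. Hence there are $\exp(O(b\log d/D))$ outcomes $(\Omega,S,F)$. We have $A\subset S$ and $F\subset G$, and the graph between $S$ and $Y\setminus F$ has maximal degree at most $D$. The edges from $S\setminus A$ to $F$ and the edges from $G\setminus F$ to $X\setminus S$ form disjoint subsets of $\partial W$. Therefore every vertex of $G\setminus F$ is on $\partial W$, and
$$|S\setminus A|+|G\setminus F|\leq\frac b{1-1/D}.$$
Every edge between $S$ and $Y\setminus F$ meets $S\setminus A$ or $G\setminus F$, so $e(S,Y\setminus F)\leq2Db$.

If $|G\setminus F|\geq3\gamma b$, then we may use the triple $(S,F,(1-2\gamma)b)$. Otherwise we specify the subset $G\setminus F$ of $\Omega$, in at most $(ed^{C_2}/3\gamma)^{3\gamma b}\leq2^{b/2}$ ways, and use $(A,G,0)$. In total,
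$$\sum2^h\leq\exp\left(O(b\log d/D)\right)\left(2^{(1-2\gamma)b}+2^{b/2}\right)\leq2^{(1-\gamma)b}.\qedhere$$
\end{proof}

\subsubsection{Proof of Proposition~\ref{Peierls}}
For each $i$, fix a triple $(S_i,F_i,h_i)$ from Lemma~\ref{Cont}. Let $\mathcal E$ be the event that there are valleys $A_i\cup G_i$ of the given types which admit these triples, and suppose that it is nonempty. Let $S,F,A,G$ denote the unions over $i$, and $a,g,h$ the sums. It is enough to show that
\begin{equation}\label{Shift}
\P_k(\mathcal E)\leq e^{tg}2^{a-g+h},
\end{equation}
as we can then sum over the triples.

Some direction, say $e_1$, carries at most $1/d$ of the edges between $S$ and $Y\setminus F$. We identify both $X$ and $Y$ with $\Z^{d-1}$ by forgetting the first coordinate. Then $A\subset G$, and
\begin{equation}\label{Coll}
|S|+|S\setminus F|\leq|S|+e(S,Y\setminus F)/d\leq a+h.
\end{equation}
Let $j+1+f(z)$ be the least rank of a point of $U$ over $z\in\Z^{d-1}$, with $f=\infty$ outside $\N^{d-1}$. Then $z\in X$ is occupied when $f(z)<0$, and $z\in Y$ is occupied when $f(z)>0$. The condition that $\pi$ be a lower set reads $f(z+e_i)\leq f(z)+1$ for $i\geq2$.

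If $z\notin A$ and $z'\in G\cap\{z,z+e_i\}$, then \eqref{Clean} gives $f(z')\leq0\leq f(z)$. In particular, $f=0$ on $G\setminus A$. It also follows that, whenever $A\subset T\subset G$, the function $f+1_T$ describes a partition $\pi_T$ with $|\pi_T|\leq|\pi|+g$.

Let $A':=(S\cap F)\cup(A\setminus F)$. Then $A\subset A'\subset S\cap G$, and $A'$ takes at most $2^{|S\setminus F|}$ values as $\pi$ varies in $\mathcal E$. We use all $T$ with $A'\subset T\subset G$, and there are at least $2^{g-|S|}$ of them. The pair $(\pi_T,A')$ determines $(\pi,T)$. Indeed, it gives $f$ on $A'$, and hence the set $\{z\in A':f(z)<0\}$ of occupied vertices of $A$. By \eqref{Clean} and Lemma~\ref{Cont}, $G$ is the union of $F$ and the neighbourhood of this set. Finally, $f$ vanishes on $G\setminus A'$ and is unchanged outside $G$. Therefore
$$2^{g-|S|}e^{-tg}\,\P_k(\mathcal E)\leq2^{|S\setminus F|},$$
and \eqref{Coll} gives \eqref{Shift}.

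For hills we exchange the roles of $X$ and $Y$, and use $f-1_T$. The resulting column heights on $\N^{d-1}$ are weakly decreasing and eventually zero, so they are nonnegative and describe a partition. It is smaller than $\pi$, so the factor $e^{tg}$ does not appear.\qed

\subsection{Proof of Theorem~\ref{Flat}}
Let $\delta:=d^{-32}$, $j_0:=\lfloor(1-d^{-50})k\rfloor-1$ and $j_1:=\lfloor(1+\delta)k\rfloor$. For $|j/k-1|\leq2\delta$ we have $N_j=(1+O(d\delta))N$.

\begin{lemma}\label{Dich}
If $j_0\leq j\leq j_1$, then with probability at least $1-\exp(-c_dk^{d-2})$ we have $u_j\geq1-d^{-12}$ or $u_{j+1}\leq d^{-12}$. With the same probability, we have $u_{j_0}\geq1-d^{-50}$.
\end{lemma}

\begin{proof}
Call a valley {\it small} if $tg\leq\gamma(g-a)/10$, and {\it large} otherwise.

We first treat the small valleys, using the constant weight, for which $b=g-a$. A zigzag meets $G\subset\N^d$ in at most $j+2$ points, so $g\leq(j+2)|\partial W|\leq3kdb$. With $\alpha:=\gamma/(30dk)$, it follows that $e^{\alpha g}-1\leq\alpha ge^{\gamma b/10}$. Expanding the product $\prod(1+(e^{\alpha g}-1))$ and using Proposition~\ref{Peierls} and Lemma~\ref{Geom}, we find that
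$$\log\E_k\exp\Big(\alpha\sum_{\rm small}g\Big)\leq\alpha\sum_{\rm types}ge^{\gamma b/5}2^{-\gamma b}\leq2\alpha N\sum_{b\gg\sqrt d}(db)^6e^{-2\gamma b/5}\leq\alpha d^{-100}N.$$
The same computation applies to all the hills. So, with the required probability,
\begin{equation}\label{Small}
\sum_{\text{small valleys}}g\leq2d^{-100}N\qquad\text{and}\qquad\sum_{\rm hills}g\leq2d^{-100}N.
\end{equation}

For the large valleys, we choose weights for which $\kappa(A)$ cancels the factor $e^{tg}$. Let $\Pi$ be the Euclidean projection of $\R^d$ onto the convex set $\Delta:=\{\xi\in[d^{-110},\theta]^d:\sum\xi_i=1\}$. Give the edge from $y-e_i$ to $y\in Y$ the weight $\Pi_i(y/(j+1))$. Then
$$\kappa(x)=\sum_i\left(\Pi_i\Big(\frac{x+e_i}{j+1}\Big)-\Pi_i\Big(\frac x{j+1}\Big)\right).$$
As $\Pi$ is monotone and $1$-Lipschitz, each term lies in $[0,1/(j+1)]$, and the weights are admissible for large $k$. If all the points $(x+e_i)/(j+1)$ lie in $\Delta$, then $\kappa(x)=(d-1)/(j+1)$. A coordinate of a uniform point of the standard simplex exceeds $s$ with probability $(1-s)^{d-1}$, so this holds for all but $2d^{-108}N$ points of $X\cap\N^d$.

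A large valley has $g>\gamma/(10t)$, and so $b\geq c_d\sqrt k$ by Lemma~\ref{Geom}~(1). The sum of $2^{-\gamma b/2}$ over the types of large valleys is therefore $o(1)$. Since $e^{tg}=2^{(d-1)g/k}$, Proposition~\ref{Peierls} gives
$$\E_k\prod_{\rm large}2^{g-a-(1-\gamma/2)b-(d-1)g/k}\leq\prod_{\text{large types}}\left(1+2^{-\gamma b/2}\right)\leq2.$$
So, with the required probability, the exponents on the left sum to at most $d^{-110}N/k$. For each large valley we have $g-a-b\geq\kappa(A)-1$ by \eqref{Div}, and $1+(d-1)(g-a)/k=o(b)$. From now on, let $W=A\cup G$ be the union of the large valleys. We obtain
\begin{equation}\label{Main}
\frac\gamma3\,w(\partial W)+(d-1)\left(\frac1{j+1}-\frac1k\right)|A|\leq d^{-100}\frac Nk.
\end{equation}
For $j=j_0$, this gives $|A|\leq d^{-50}N/(d-1)$. Every point of $U\cap X$ lies in a valley, so \eqref{Small} gives the second claim.

In general, \eqref{Main} gives $w(\partial W)\leq d^{-30}N/k$. We claim that
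\begin{equation}\label{AllOrNothing}
|A|\leq\tfrac12d^{-12}N_j\qquad\text{or}\qquad|A|\geq\left(1-\tfrac12d^{-12}\right)N_j.
\end{equation}
We use the isoperimetric inequality of Lov\'asz and Simonovits \cite{LS}: a surface which divides a convex body into two parts has area at least the smaller volume divided by the diameter. Forget the first coordinate, and let $\mathcal K\subset\R^{d-1}$ be the image of $\{j\xi:\xi\in\Delta,\ \min\xi_i\geq d^{-15}\}$. It has diameter at most $2k$, and it misses a proportion at most $d^{-13}$ of the corresponding simplex. If \eqref{AllOrNothing} fails, then $A+[0,1]^{d-1}$ and its complement both meet $\mathcal K$ in volume at least $d^{-12}N/4$. So at least $d^{-12}N/(8k)$ unit faces between them meet $\mathcal K$. Such a face separates two points of $X$ with a common neighbour, and so it yields an edge of $\partial W$, of weight at least $d^{-15}/2$. Each edge arises at most $d$ times. Hence $w(\partial W)\geq d^{-28}N/(16k)$, a contradiction.

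In the first case of \eqref{AllOrNothing}, we get $u_j\geq1-d^{-12}$ from \eqref{Small}. In the second case, at most $N_{j+1}-|A|$ points of $\pi\cap Y$ lie outside $G$. A point of $\pi\cap G$ is occupied. By \eqref{Clean}, its component in the set of occupied vertices of $Y$ and their neighbours cannot cross $\partial W$, so it lies in a hill. Now \eqref{Small} gives $u_{j+1}\leq d^{-12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Flat}]
We may assume that the conclusions of Lemma~\ref{Dich} hold for all $j$. By Proposition~\ref{Pressure} and Lemma~\ref{Conc}, with $k_2=(1+d^{-60})k$, we may also assume that $|\pi|\leq(1+d^{-50})V$. By \eqref{LYM}, at least $(1-(d+2)d^{-50})V$ cells of $\pi$ have rank at most $j_0$. So at most $2d^{-50}kN$ cells have larger rank. Counting those with rank in $[k,j_1]$, we find that $u_{j_1}\leq3d^{-50}/\delta<1/2$.

Let $K$ be the least integer with $u_K<1-d^{-12}$. Then $j_0<K\leq j_1$, and Lemma~\ref{Dich} gives $u_{K+1}\leq d^{-12}$. Call a point of $\N^d$ {\it free} if all its lower neighbours in $\N^d$, and none of its upper neighbours, lie in $\pi$. All but $3d^{-11}N_K$ points of rank $K$ are free. For fixed $j$, and given $\pi$ on the other ranks, the free points of rank $j$ lie in $\pi$ independently with probability $1/(1+e^t)=\frac12+o(1)$. Hoeffding's inequality and a union bound over $j_0<j\leq j_1$ show that $|u_K-\frac12|\leq\eps$, outside a further event of probability $\exp(-c_dk^{d-1})$.
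\end{proof}

\section{Proof of Theorems~\ref{Thm1} and \ref{Thm2}}\label{SecProofs}

Theorem~\ref{Flat} locates $K$ only to within $d^{-32}k$. It leaves open the possibility that $K$ rests for a long time and then jumps by many layers, at a moment when the rest of the partition is also unstable. We begin by excluding this.

\subsection{Motion of the flat face}

\begin{proposition}\label{Drift}
If $k$ is large, $|j/k-1|\leq d^{-32}$, and $k':=k+d^5$, then
$$\E_{k'}u_{j+1}\geq\E_ku_j-\frac3d.$$
\end{proposition}

\begin{proof}
Let $t':=t(k')<t$. Put $\tau_j(x):=t'$ if $\rk x\leq j$, and $\tau_j(x):=t$ otherwise. For an upper set $I\subset\N^d$, define
$$F_j(I):=\log\sum_U\exp\Big(-\sum_{x\in I\setminus U}\tau_j(x)\Big),$$
where $U$ runs over the upper sets $U\subset I$ with $I\setminus U$ finite. We have
\begin{equation}\label{Super}
F_{j+1}(I+e_s)=F_j(I),\qquad F_j(I)+F_j(I')\leq F_j(I\cup I')+F_j(I\cap I').
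\end{equation}
The first relation is a translation. The second is the four functions theorem, since $(U,U')\mapsto(U\cup U',U\cap U')$ preserves the product of the weights.

Let $D_j:=F_j(\N^d)-F_{j-1}(\N^d)\geq0$. We lower the parameter on rank $j$ continuously from $t$ to $t'$. By the FKG inequality, $D_j/((t-t')N_j)$ lies between $\E_ku_j$ and $\E_{k'}u_j$. Hence
$$D_j-D_{j+1}\geq(t-t')\left(N_j\E_ku_j-N_{j+1}\E_{k'}u_{j+1}\right).$$
As $t-t'\geq d^6/(2k^2)$, it suffices to prove that
\begin{equation}\label{Second}
D_j-D_{j+1}\leq d^5N/k^2.
\end{equation}

Let $q:=\lfloor k/d^3\rfloor$. For integers $0\leq q_2,\dots,q_d<q$ to be chosen, define subsets of $\N^d$ by
$$I_1:=\{x_1\geq1\},\qquad I_s(n):=I_{s-1}\cup\{x_s\geq n\},\qquad I_s:=I_s(q_s)\qquad(2\leq s\leq d).$$
By \eqref{Super}, we have $D_j=F_j(\N^d)-F_j(I_1)$. We pass from $I_1$ to $\N^d$ through the sets $I_s$, and use a different translation at each step. Membership in $I_{s-1}$ does not depend on $x_s$. So the sets $I_s+e_s$ and $I_{s-1}$ have union $I_s(q_s+1)$ and intersection $I_{s-1}+e_s$. Now \eqref{Super} gives
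$$F_j(I_s)-F_j(I_{s-1})\leq F_{j+1}(I_s(q_s+1))-F_{j+1}(I_{s-1}).$$

The set $B:=\N^d\setminus I_d$ lies in $[0,q)^d$, where $\tau_j=\tau_{j+1}=t'$. Thus $F_j(\N^d)-F_j(I_d)=-\log P_j-t'|B|$, where $P_j$ is the probability that $B\subset\pi$ under the weights $\tau_j$. The same formula holds for $j+1$. By the FKG inequality and Theorem~\ref{Flat}, we have $P_j\geq\P_k(B\subset\pi)\geq1/2$. Indeed, most points of rank $K-1$ have all their coordinates at least $q$, so a $K$-flat partition contains such a point. Summing over $s$, we obtain
\begin{equation}\label{Tele}
D_j-D_{j+1}\leq\log2+\sum_{s=2}^d\big(F_{j+1}(I_s(q_s+1))-F_{j+1}(I_s(q_s))\big).
\end{equation}

We choose $q_2,q_3,\dots$ in turn. The set $I_s(q)$ is the disjoint union of $I_1$ and at most $d-1$ translates of lower sets of $\N^{d-1}$. Proposition~\ref{Pressure} in dimension $d-1$ gives $\log Z_{d-1}(t')\leq N/k$. Dropping the constraints between the pieces, we find that
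$$F_{j+1}(I_s(q))\leq F_{j+1}(I_1)+(d-1)N/k\leq F_{j+1}(\N^d)+(d-1)N/k.$$
Since $I_s(0)=\N^d$, there is a $q_s<q$ for which the $s$th term in \eqref{Tele} is at most $(d-1)N/(kq)$. This proves \eqref{Second}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm2}}
We split $|\pi|$ into a quantized part and a small remainder. Let $\psi(u)$ be the length of $[0,u]\cap([\eps,\frac12-\eps]\cup[\frac12+\eps,1-\eps])$, and put
$$\Psi(\pi):=\sum_jN_j\psi(u_j),\qquad R(\pi):=|\pi|-\Psi(\pi).$$
Both are nonnegative increasing functions of $\pi$. By \eqref{LYM}, every $K$-flat partition has
$$\Psi(\pi)=\Psi_K:=(1-4\eps)\left(N_0+\dots+N_{K-1}+\tfrac12N_K\right).$$
The functions $\mu(k):=\E_k|\pi|$ and $r(k):=\E_kR$ are increasing. Proposition~\ref{Pressure} and Theorem~\ref{Flat} give
$$V/2\leq\mu(k)\leq2V\qquad\text{and}\qquad0\leq r(k)\leq5\eps V.$$

Define $k_*$ by $3V(k_*)=M$, and let $\ell:=d^5+2$. The interval $[(1-1/d)k_*,k_*]$ contains $\lfloor k_*/(d\ell)\rfloor$ consecutive windows $[k_0,k_0+\ell]$, and $N(k)\geq N(k_*)/3$ on all of them. By Markov's inequality, at least half of the windows are {\it good}, in the sense that
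$$r(k_0+\ell)-r(k_0)\leq21\eps\ell N(k_*)\leq\frac{N(k_0)}{100}\qquad\text{and}\qquad\mu(k_0+\ell)-\mu(k_0)\leq9\ell N(k_*).$$
Fix a good window, and write $N=N(k_0)$ and
$$J:=\left[\mu(k_0)-\frac N{100},\ \mu(k_0+\ell)+\frac N{100}\right].$$
For $k\in[k_0+1,k_0+\ell-1]$, the number $t(k)$ differs from $t(k_0)$ and $t(k_0+\ell)$ by at least $c_dk^{-2}$. Theorem~\ref{Flat} and Lemma~\ref{Conc} therefore show that, with $\P_k$-probability at least $1-\exp(-c_dk^{d-3})$,
\begin{equation}\label{Quant}
\pi\text{ is $K$-flat for some $K$},\qquad|\pi|\in J,\qquad\big||\pi|-\Psi_K-r(k_0)\big|\leq\frac N{50}.
\end{equation}

We next find a $k$ in this range at which $K$ is undecided. For a $K$-flat partition, $u_{j+1}>\eps$ is equivalent to $K>j$. Let $j$ be the least integer with $\P_{k_0+1}(u_{j+1}>\eps)\leq0.9$. By Theorem~\ref{Flat}, it lies in the range of Proposition~\ref{Drift}. By minimality we have $\P_{k_0+1}(u_j>\eps)>0.9$, and so $\E_{k_0+1}u_j\geq0.44$. Proposition~\ref{Drift} gives $\E_{k_0+\ell-1}u_{j+1}\geq0.4$, and so $\P_{k_0+\ell-1}(u_{j+1}>\eps)\geq0.1$. By continuity, there is a $k\in[k_0+1,k_0+\ell-1]$ with
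$$0.1\leq\P_k(u_{j+1}>\eps)\leq0.9.$$

For this $k$, consider the open interval from $\Psi_j+r(k_0)+N/50$ to $\Psi_{j+1}+r(k_0)-N/50$. Its length is at least $0.9N$. By \eqref{Quant}, the size $|\pi|$ falls in it with probability at most $\exp(-c_dk^{d-3})$, whereas the part of $J$ on each side of it has probability at least $1/11$. Let
$$\phi(n):=\log\P_k(|\pi|=n)=\log p_d(n)-tn-\log Z_d(t).$$
Since $J$ has length $O_d(k^{d-1})$, there are $n_1<n_2$ in $J$, one on each side, with $\phi(n_i)\geq-O_d(\log k)$. Let $n$ minimize $\phi$ on $[n_1,n_2]$, so that $\phi(n)\leq-c_dk^{d-3}$, and let $h:=\min(n-n_1,n_2-n)$. Then
\begin{equation}\label{Defect}
\log\frac{p_d(n-h)p_d(n+h)}{p_d(n)^2}=\phi(n-h)+\phi(n+h)-2\phi(n)\geq c_dk^{d-3}.
\end{equation}
Here $c_dk^d\leq n\leq M=O_d(k^d)$ and $h=O_d(k^{d-1})$, so this is the required inequality.

It remains to count. The intervals $[\mu(k_0),\mu(k_0+\ell)]$ of the good windows have disjoint interiors, and we have just seen that each has length at least $0.8N(k_0)$. Hence no integer lies in more than two of the intervals $J$. As there are at least $c_dM^{1/d}$ good windows, the theorem follows.\qed

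\subsection{Proof of Theorem~\ref{Thm1}}
The left side of \eqref{Defect} equals
$$\sum_{|i|<h}(h-|i|)\log\frac{p_d(n+i-1)\,p_d(n+i+1)}{p_d(n+i)^2},$$
and the coefficients sum to $h^2=O_d(k^{2d-2})$. So for some $n':=n+i\in J$, the logarithm is at least $c_dk^{-d-1}$, which has the order of $(n')^{-1-1/d}$. Each good window supplies such an $n'\leq M$, and each $n'$ is supplied at most twice.\qed

\end{document}
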